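# CP violation in multi-Higgs doublet models: optimal mass bounds and a lower limit on flavor changing couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spontaneous CP violation with any number of Higgs doublets and an arbitrary renormalizable potential. Let $M_1\le M_2\le M_3$ be the three lowest neutral Higgs masses and $M_\pm$ the lowest charged one. Tree level unitarity requires $M_1^2+\max(M_3^2,M_\pm^2)\le 8\pi v^2/3$. For $M_1\ge80$ GeV it also requires $5M_1^2+M_2^2+M_3^2+2M_\pm^2\le8\pi v^2$. With $M_1=125$ GeV, three new bosons lie below 702 GeV and one lies below 602 GeV. These bounds are optimal for every number of doublets, and they also hold for a spontaneously broken horizontal symmetry. The observed CKM phase forces the flavor changing couplings of the light doublet above a limit that is within a factor of two of the best possible. In the $S_3\times Z_3$ model, spontaneous CP violation with multi-TeV Higgs bosons is therefore impossible. An exact sum rule further puts that model in conflict with $B$ decay data for every Higgs potential.

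## I. Introduction

It is still not known whether CP is broken by the Lagrangian or only by the vacuum. The second possibility arises once there are several Higgs doublets [1]. Such models generally have flavor changing neutral currents at tree level, and the usual remedy is to make the extra bosons heavy.

Deshpande and He [2] examined this situation in Ma's four doublet $S_3\times Z_3$ model [3,4]. They considered CP violation from a) complex Yukawa couplings, and b) scalar-pseudoscalar mixing caused by spontaneous CP violation. For sample vacuum expectation values (VEVs) and mixings, mechanism b) reproduced the kaon parameter $\epsilon$ with a neutral boson between 3 and 7 TeV. They argued that unitarity limits only the Standard Model-like Higgs boson.

It has since been found that spontaneous CP violation does not allow all the extra bosons to be heavy. For two doublets the masses have been bounded numerically [5–7]. For $N$ doublets, Miró, Nebot and Queiroz [8] treated the quartic terms as a perturbation of large quadratic terms. They showed that one charged and two extra neutral states have masses of order $v=246$ GeV, and asked how far this extends to other potentials. Their argument does not give the value of the bound or its dependence on $N$. Recent work covers three doublet examples [9] and two doublet potentials with two minima [10].

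In this paper we treat all $N$, with no expansion in the heavy masses and no assumption about mixings. We obtain (i) the optimal upper bounds on the masses; (ii) a lower bound on the flavor changing couplings; and (iii) limits on CP violation in the $S_3\times Z_3$ model that do not depend on its Higgs potential. We work at tree level, and all scalars are doublets.

## II. Higgs potential and Yukawa couplings in the plane of two vacua

Let $\mathcal V$ be a renormalizable potential, bounded from below, for $N\ge2$ doublets $\Phi_a$. Our vacuum is a neutral local minimum,

$$
\langle\Phi_a\rangle=(0,\;v\,n_a/\sqrt2)^T,\qquad n^\dagger n=1 . \tag{1}
$$

We discuss two cases.

A) There is a second neutral stationary point, with magnitude $v'>0$ and unit direction $n'$ not proportional to $n$. It need not be a minimum.

B) The vacuum breaks a symmetry $\Phi\to X\Phi$ or $\Phi\to X\Phi^*$ of $\mathcal V$, with $X$ unitary. That is, $n'=Xn$ or $n'=Xn^*$ is not proportional to $n$.

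Case B) is a special case of A), with $v'=v$ and equal vacuum energies. It includes ordinary and generalized spontaneous CP violation. Any other symmetry of the model may be softly broken.

A hypercharge rotation of $n'$ makes $n^\dagger n'=\cos\theta$ with $0<\theta\le\pi/2$. The unit vector $e=(n'-n\cos\theta)/\sin\theta$ is orthogonal to $n$. We restrict the fields to

$$
\Phi_a=n_aH+e_aH',\qquad
H=\begin{pmatrix}0\\ (v+h)/\sqrt2\end{pmatrix},\qquad
H'=\begin{pmatrix}H^+\\ (\rho+i\chi)/\sqrt2\end{pmatrix}, \tag{2}
$$

where the Goldstone bosons have been removed. The other $N-2$ doublets are set to zero, which will give exact variational bounds whatever their masses. Both stationary points lie in this plane, so both are stationary points of the restricted potential.

Define

$$
\phi_1=H\cos\tfrac\theta2+H'\sin\tfrac\theta2,\qquad
\phi_2=i\left(H\sin\tfrac\theta2-H'\cos\tfrac\theta2\right).
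$$

We use the bilinears $r_\mu=\phi_a^\dagger(\sigma_\mu)_{ab}\phi_b$, with $\sigma_0=1$ [11,12]. The restricted potential is

$$
\mathcal V=Y^Tr+\tfrac12\,r^T\Lambda r , \tag{3}
$$

where $\Lambda$ is a real symmetric $4\times4$ matrix. With $\eta={\rm diag}(1,-1,-1,-1)$ one has $r^T\eta r\ge0$, with equality for neutral fields. The two stationary points are

$$
\bar r=\tfrac{v^2}{2}(1,0,\sin\theta,\cos\theta)^T,\qquad
\bar r'=\tfrac{v'^2}{2}(1,0,-\sin\theta,\cos\theta)^T , \tag{4}
$$

and $\bar r^T\eta\bar r'>0$. To first order in the fields,

$$
r-\bar r=vK\begin{pmatrix}h\\ \rho\\ \chi\end{pmatrix},\qquad
K=\begin{pmatrix}1&0&0\\0&0&1\\ \sin\theta&-\cos\theta&0\\ \cos\theta&\sin\theta&0\end{pmatrix}. \tag{5}
$$

The columns of $K$ span the vectors orthogonal to $\eta\bar r$, and the same construction applies at $\bar r'$. Stationarity therefore means

$$
Y+\Lambda\bar r=x\,\eta\bar r,\qquad Y+\Lambda\bar r'=x'\,\eta\bar r' \tag{6}
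$$

for some real $x$ and $x'$. Setting $B=\Lambda-x\eta$, we have

$$
\mathcal V={\rm const}+\tfrac x2\,r^T\eta r+\tfrac12(r-\bar r)^TB(r-\bar r). \tag{7}
$$

Since $r^T\eta r=2v^2|H^+|^2+\dots$, the squared mass of $H^+$ is $xv^2$. The mass matrix of $(h,\rho,\chi)$ is $v^2K^TBK$, and we call its eigenvalues $\hat M_1^2\le\hat M_2^2\le\hat M_3^2$. These are principal submatrices of the full mass matrices of the physical scalars. The min-max principle then gives

$$
M_\pm^2\le xv^2,\qquad M_k^2\le\hat M_k^2\quad(k=1,2,3). \tag{8}
$$

Subtracting the two equations (6) eliminates the quadratic couplings:

$$
\Lambda(\bar r-\bar r')=\eta\,(x\bar r-x'\bar r'). \tag{9}
$$

By Eq. (6), the two vacuum energies are $-\frac12\bar r^T\Lambda\bar r$ and $-\frac12\bar r'^T\Lambda\bar r'$. In case B) they are equal, so contracting Eq. (9) with $\bar r+\bar r'$ gives $x=x'$. Then $B(\bar r-\bar r')=0$. Since $v'=v$, this says

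$$
B_{2\mu}=0\quad\text{for all }\mu\qquad\text{[case B)]}. \tag{10}
$$

For two doublets, the connection between degenerate minima and such a reflection symmetry is due to Ivanov [12].

The Yukawa interactions are

$$
-\mathcal L_Y=\bar Q_L\Gamma_a^d\Phi_a d_R+\bar Q_L\Gamma^u_a\tilde\Phi_a u_R+{\rm H.c.}
$$

The mass matrices are $\mathcal M^d=v\Gamma^d_an_a/\sqrt2$ and $\mathcal M^u=v\Gamma^u_an_a^*/\sqrt2$. Replacing $n$ by $e$ defines the coupling matrices $F^{d}$ and $F^{u}$ of $H'$. In case B), replacing $n$ by $n'$ gives the mass matrices $\mathcal M'$ of the second vacuum. By linearity, in each charge sector,

$$
\mathcal M'=\mathcal M\cos\theta+F\sin\theta . \tag{11}
$$

## III. Constraints on the Higgs boson masses from unitarity

At high energy, the $s$-wave amplitudes of scalars and longitudinal gauge bosons are $-1/16\pi$ times a Hermitian matrix of quartic couplings [13]. We require its eigenvalues to lie in $[-U,U]$. The usual condition $|a_0|\le1/2$ gives $U=8\pi$. The corresponding Lee-Quigg-Thacker mass is

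$$
M_L^2=Uv^2/3,\qquad M_L=713\ {\rm GeV}\quad\text{for }U=8\pi . \tag{12}
$$

The amplitudes among $\phi_1$ and $\phi_2$ form a principal submatrix, so their eigenvalues obey the same condition.

These amplitudes split into four blocks of definite hypercharge and isospin [14]. For $\phi\phi\to\phi\phi$ the operator on the doublet labels is $\Lambda_{\mu\nu}\,\sigma_\mu\otimes\sigma_\nu$. Its symmetric part is the isotriplet block. Its value on the antisymmetric state, which is the isosinglet, is

$$
\omega=\Lambda_{00}-\Lambda_{11}-\Lambda_{22}-\Lambda_{33}.
$$

For $\phi\phi^\dagger\to\phi\phi^\dagger$ the isotriplet block is $T_{\alpha\beta}=\frac12\Lambda_{\mu\nu}{\rm tr}(\sigma_\alpha\sigma_\mu\sigma_\beta\sigma_\nu)$. The isosinglet block $S$ also contains the annihilation term $4\Lambda$. Thus

$$
T=2\Lambda-\omega\eta,\qquad S=6\Lambda-\omega\eta . \tag{13}
$$

In the standard two doublet notation, $\omega=\lambda_3-\lambda_4$ and $S_{00}=\frac32(\lambda_1+\lambda_2)+2\lambda_3+\lambda_4$.

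The upper bounds need only $\omega\le U$ and $S\le U$, where matrix inequalities refer to quadratic forms. Define

$$
q=x+(U-\omega)/6,\qquad p=U/3-q .
$$

Then $6B=S+(U-6q)\eta$ and ${\rm tr}(\eta B)=\omega-4x$. We obtain

$$
0\le x\le q,\qquad B\le P\equiv{\rm diag}(p,q,q,q), \tag{14}
$$

$$
2x+B_{11}+B_{22}+B_{33}-B_{00}=3(q-p). \tag{15}
$$

### Case A)

We show that the second stationary point forces $p\ge0$.

Boundedness from below gives $r^T\Lambda r\ge0$ whenever $r^T\eta r=0$. Take vectors with $t^T\eta t=1$ and $w^T\eta w=-1$. The vector $w+st$ is null at two values $s_\pm$, with $s_+s_-=-1$. Adding the two resulting inequalities with weights $1/|s_\pm|$ gives $t^T\Lambda t+w^T\Lambda w\ge0$. It follows that

$$
\zeta=\inf_{t^T\eta t=1}t^T\Lambda t\le\Lambda_{00}
$$

is finite and that $A=\Lambda-\zeta\eta\ge0$. This step is a form of Finsler's lemma.

Equation (9) now reads

$$
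A(\bar r-\bar r')=\eta\,[(x-\zeta)\bar r+(\zeta-x')\bar r'] . \tag{16}
$$

Contracting with $\bar r-\bar r'$ and using $A\ge0$ gives $x+x'\le2\zeta$.

Suppose that $x>\zeta$. Then both coefficients in the bracket are positive, so the bracket is a future timelike vector $y$. Choose unit future timelike vectors $t_j$ with $t_j^TAt_j\to0$. By the Schwarz inequality, $t_j^TA(\bar r-\bar r')\to0$. But this quantity equals $t_j^T\eta y\ge(y^T\eta y)^{1/2}>0$, a contradiction.

Hence $x\le\zeta\le\Lambda_{00}$, and $p\ge B_{00}\ge0$. This means $q\le U/3$. Since $K^TPK={\rm diag}(p+q,q,q)$, Eqs. (8) and (14) give

$$
M_\pm\le M_L,\qquad M_3\le M_L . \tag{17}
$$

### Case B)

By Eq. (10) we may replace $P$ by ${\rm diag}(p,q,0,q)$. The eigenvalues of $K^TPK$ are then $q$ and the two roots $\mu_-\le\mu_+$ of

$$
\mu^2-(p+q)\mu+pq\sin^2\theta=0 .
$$

At $\mu=q$ the left side equals $-pq\cos^2\theta\le0$, so $\mu_-\le q\le\mu_+$. Therefore $\hat M_1^2\le\mu_-v^2$, while $\hat M_3^2$ and $xv^2$ are at most $\mu_+v^2$. The roots add up to $U/3$, and we find

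$$
\boxed{\,M_1^2+M_\pm^2\le M_L^2,\qquad M_1^2+M_3^2\le M_L^2\,} \tag{18}
$$

We also have $\mu_-(U/3-\mu_-)=pq\sin^2\theta\le(U/6)^2\sin^2\theta$ and $\mu_-\le U/6$. These give

$$
\sin(\theta/2)\ge M_1/M_L . \tag{19}
$$

There is one more constraint. Put $\nu=\hat M_1^2/v^2$. The trace of $K^TBK$ is $B_{00}+B_{11}+B_{33}+2B_{03}\cos\theta$. With Eq. (15),

$$
2x+\frac{5\hat M_1^2+\hat M_2^2+\hat M_3^2}{v^2}
=3(q-p)+2\,(B_{00}+B_{03}\cos\theta+2\nu). \tag{20}
$$

Let $g=\sqrt3+\sqrt2$, and take

$$
a=\Big(\sqrt3,0,0,\frac{\cos\theta}{2g}\Big)^T,\qquad
b=\Big(-\sqrt2,0,0,\frac{\cos\theta}{2g}\Big)^T .
$$

Then $B_{00}+B_{03}\cos\theta=a^TBa-b^TBb$. From $B\le P$,

$$
a^TBa\le3p+\frac{q\cos^2\theta}{4g^2}.
$$

The vector $b$ differs from $K(-\sqrt2,\frac g2\cot\theta,0)^T$ only in the component $\mu=2$, which $B$ annihilates. Hence

$$
b^TBb\ge\nu\Big(2+\frac{g^2}{4}\cot^2\theta\Big)\ge\nu\Big(2+\frac{g^2}{4}\cos^2\theta\Big).
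$$

Combining the two estimates,

$$
B_{00}+B_{03}\cos\theta+2\nu\le3p+\frac{\cos^2\theta}{4g^2}\,(q-g^4\nu).
$$

If $M_1\ge M_L/9$, then $q\le U/3\le81\nu$. Since $g^4=49+20\sqrt6>81$, the last term is not positive. The right side of Eq. (20) is then at most $3(p+q)=U$, and

$$
\boxed{\,5M_1^2+M_2^2+M_3^2+2M_\pm^2\le3M_L^2\,}\qquad(M_1\ge M_L/9). \tag{21}
$$

For $M_1=125$ GeV and $U=8\pi$ the results are

$$
M_\pm,\ M_2,\ M_3<702\ {\rm GeV},\qquad \min(M_\pm,M_2)<602\ {\rm GeV}. \tag{22}
$$

### Optimality

Take any positive numbers $M_1\le M_2\le M_3$ and $M_\pm$ that satisfy the inequalities in Eqs. (18) and (21). We construct an allowed potential with the same $M_1$ and with the other three masses at least as large.

Move $M_2^2$, $M_3^2$ and $M_\pm^2$ linearly toward $M_L^2-M_1^2$. This preserves Eq. (18). At the end point the left side of Eq. (21) would be $4M_L^2+M_1^2$, so we can stop where Eq. (21) is an equality. Set $(\beta,C_1,C_3,x)=(M_1^2,M_2^2,M_3^2,M_\pm^2)/v^2$ there, and let

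$$
2\mathcal V=x\,r^T\eta r+\beta\,(r_0-v^2/2)^2+C_1r_1^2+C_3r_3^2 . \tag{23}
$$

This potential is CP invariant and is a sum of nonnegative terms. Its global minima are the CP conjugate points $\langle\phi_1^0,\phi_2^0\rangle=\frac v2(1,\pm i)$. Here $\theta=\pi/2$, and Eq. (7) shows that the masses are the chosen ones.

We must check all four amplitude blocks. The two isotriplet blocks have eigenvalues

$$
\beta+C_1+C_3,\quad \beta\pm(C_1-C_3),\quad \beta\pm(2x-C_1-C_3),\quad \beta+2x\pm(C_1-C_3).
$$

Each is at most $5\beta+2x+C_1+C_3=U$ in modulus. The isosinglet eigenvalues are

$$
U,\quad 6\beta-U,\quad 6(\beta+C_1)-U,\quad 6(\beta+C_3)-U,\quad 6(\beta+x)-U .
$$

They lie in $[-U,U]$ by Eq. (18).

For $N>2$ we add doublets with masses above $M_L$, weak positive self-couplings, and no other scalar interactions. Real Yukawa couplings to $\phi_1$ and $\phi_2$ supply the real and imaginary parts of arbitrary quark mass matrices, so the observed CKM matrix can be reproduced.

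Thus for $M_1\ge M_L/9$ and every $N$, unitarity and vacuum stability give no upper bound on these four masses beyond Eqs. (18) and (21). Letting $M_1\to0$ shows that the constant in Eq. (17) is also optimal.

Unitarity bounds for two doublets with a $Z_2$ symmetry were studied in Ref. [15], and with spontaneous CP violation in Refs. [5–7]. The lower figures of Ref. [6], such as $M_\pm\lesssim435$ GeV, come from a next-to-leading order criterion for $N=2$, which we have not extended to general $N$. Testing the mass matrix along $n$ goes back to Ref. [16], and the role of the conjugate direction was recognized in Ref. [8]. Equations (18) and (21) give the optimal form of the result of Ref. [8] and extend it to any broken symmetry of type B). Equation (17) proves, for all $N$, a bound of the kind found in Ref. [10] by scanning two doublet potentials with two minima. That scan gave about 1 TeV; the weaker condition $|a_0|\le1$ corresponds to $M_L=1008$ GeV.

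## IV. Predictions for the flavor changing couplings

We now take case B) and let the symmetry act on the whole Lagrangian. Then $\mathcal M'$ is related by a change of weak basis to $\mathcal M$, or to $\mathcal M^*$ for a CP symmetry. In particular the two vacua have the same fermion masses.

Taking operator norms in Eq. (11) gives $\|F\|\sin\theta\ge(1-\cos\theta)\|\mathcal M\|$. With Eq. (19),

$$
\frac{\|F^u\|}{m_t},\ \frac{\|F^d\|}{m_b}\ \ge\ \tan\frac\theta2\ \ge\ \frac{M_1}{\sqrt{M_L^2-M_1^2}} . \tag{24}
$$

The last expression is 0.178 for $M_1=125$ GeV. The doublet $H'$ therefore cannot decouple from either quark sector.

For a CP symmetry, the CKM matrix $V'$ of the second vacuum equals $V^*$ up to rephasings. This forces $F$ to change flavor. In each sector we go to the mass basis of our vacuum, with masses $m_1<m_2<m_3$, and define

$$
\kappa^2=\sum_{i\ne j}\frac{|F_{ij}|^2}{\max(m_i,m_j)^2}. \tag{25}
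$$

We use the following ranges, which contain the tree level CKM determinations and the weak scale mass ratios [17]:

$$
\begin{gathered}
0.22\le|V_{us}|,|V_{cd}|\le0.23,\qquad 0.039\le|V_{cb}|\le0.043,\\
0.0034\le|V_{ub}|\le0.0045,\qquad 55^\circ\le\gamma\le80^\circ,\\
\frac{m_u}{m_c}\le\frac1{400},\qquad \frac{m_d}{m_s}\le\frac1{15},\qquad
\frac1{300}\le\frac{m_c}{m_t}\le\frac1{200},\qquad \frac1{60}\le\frac{m_s}{m_b}\le\frac1{50}.
\end{gathered} \tag{26}
$$

Here $\gamma=\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$. We will show that

$$
\boxed{\,\kappa_u+\kappa_d>4\times10^{-3}\,} \tag{27}
$$

We may assume $\kappa_u+\kappa_d\le0.005$, since otherwise there is nothing to prove. The diagonal entries of $F$ are unrestricted, so we must allow for the generations being permuted in the second vacuum.

In each sector write $\mathcal M'=D+O$, with $D$ diagonal and $O$ off-diagonal. By Eq. (11), $|O_{ij}|\le\kappa\max(m_i,m_j)$ and $\|O\|\le\kappa m_3$. Let $\mathcal M'=L\,{\rm diag}(m_j)R^\dagger$ with $L$ and $R$ unitary, so that $V'=L_u^\dagger VL_d$. The equations for the singular vectors give

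$$
\begin{aligned}
(m_j^2-|D_i|^2)L_{ij}&=m_j(OR)_{ij}+D_i(O^\dagger L)_{ij},\\
(m_j^2-|D_i|^2)R_{ij}&=m_j(O^\dagger L)_{ij}+D_i^*(OR)_{ij}.
\end{aligned} \tag{28}
$$

Consider first the third generation. By Weyl's inequality, the ordered $|D_i|$ are within $\kappa m_3$ of the masses. One of them, $|D_k|$, is close to $m_3$, and the other two are at most $0.03\,m_3$. Apply Eq. (28) with $j=3$ and use the triangle inequality. The entries $i\ne k$ of the third column of $L$ have total norm at most $\kappa/0.97$, and the same holds for $R$.

Up to a phase, this column of $L$ is thus within $1.04\kappa$ of the $k$th unit vector. It follows that $|V'_{tb}|=|V_{tb}|>0.998$ differs from $|V_{k_uk_d}|$ by less than 0.006. All other CKM moduli are below 0.98, so $k_u=k_d=3$. Unitarity then gives $|L_{3j}|,|R_{3j}|\le\kappa/0.97$ for $j=1,2$.

For the light generations, $i,j\in\{1,2\}$, both $|(OR)_{ij}|$ and $|(O^\dagger L)_{ij}|$ are at most

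$$
\kappa m_2+\kappa^2m_3/0.97\le2.55\,\kappa m_2 .
$$

Equation (28) therefore gives

$$
\big|m_j-|D_i|\big|\,|L_{ij}|\le2.55\,\kappa m_2 . \tag{29}
$$

Each column $j=1,2$ has an entry of modulus at least 0.7 in some row $i(j)\le2$. For that row, $|D_{i(j)}|$ is within $0.019\,m_2$ of $m_j$. Since $m_2-m_1\ge\frac{14}{15}m_2$, the rows $i(1)$ and $i(2)$ differ. For the other light row the gap in Eq. (29) exceeds $0.914\,m_2$, so that entry is at most $2.8\kappa$. Hence $1-|L_{i(j)j}|\le0.045\kappa$, and column $j$ is within $3\kappa$ of the $i(j)$th unit vector, up to a phase.

If $i(1)=2$ in the up sector, then $|V'_{ub}|\ge|V_{cb}|-0.015>|V_{ub}|$. If $i(1)=2$ only in the down sector, then $|V'_{ud}|\le|V_{us}|+0.015<|V_{ud}|$. Both contradict $|V'_{ij}|=|V_{ij}|$. So no permutation occurs, and we can choose phases with $L_{ii}>0$.

From $V'-V=(L_u-1)^\dagger V+L_u^\dagger V(L_d-1)$ we now obtain

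$$
\begin{aligned}
|V'_{ub}-V_{ub}|&\le(0.045|V_{ub}|+2.8|V_{cb}|+1.04)\kappa_u+1.04\kappa_d\le1.17(\kappa_u+\kappa_d),\\
|V'_{cb}-V_{cb}|&\le(2.8|V_{ub}|+0.045|V_{cb}|+1.04)\kappa_u+1.04\kappa_d\le1.06(\kappa_u+\kappa_d).
\end{aligned}
$$

The changes in $V_{ud}$ and $V_{cd}$ are at most $3(\kappa_u+\kappa_d)$.

The invariant $Q=V_{ud}V_{cb}V_{ub}^*V_{cd}^*$ becomes $Q'=Q^*$, so $|Q'/Q-1|=2\sin\gamma$. The ratio $Q'/Q$ is a product of four numbers of unit modulus, and such numbers obey $|\prod z_i-1|\le\sum|z_i-1|$. Therefore

$$
2\sin\gamma\le\left(\frac{1.17}{|V_{ub}|}+\frac{1.06}{|V_{cb}|}+\frac3{|V_{cd}|}+\frac3{|V_{ud}|}\right)(\kappa_u+\kappa_d)\le389\,(\kappa_u+\kappa_d). \tag{30}
$$

Since $2\sin\gamma>1.63$, this proves Eq. (27).

The limit cannot be doubled. In the model of Eq. (23), take $\mathcal M^u$ real and diagonal, and $\mathcal M^d=V\,{\rm diag}(m_d,m_s,m_b)$ with $V$ in the standard parametrization. Then $\kappa_u=0$, and in the mass basis $F^d=V^\dagger V^*{\rm diag}(m_d,m_s,m_b)$. The third column dominates Eq. (25), and the central CKM values give $\kappa_d\simeq2|V_{ub}|\sin\gamma\simeq7\times10^{-3}$.

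The fields $\rho$ and $\chi$ need not be mass eigenstates, but mixing cannot hide their couplings. Let $y_k$ be the coupling of the $k$th neutral mass eigenstate to $\bar q_{iL}q_{jR}$, with $i\ne j$. The projection $\hat y$ of this vector on $(h,\rho,\chi)$ has $|\hat y|^2=2|F_{ij}|^2/v^2$. The Schwarz inequality gives $|\hat y|^4\le\hat M_3^2|\hat y|^2\sum_k|y_k|^2/M_k^2$. Hence

$$
\sum_{k=1}^{2N-1}\frac{|y_k|^2}{M_k^2}\ \ge\ \frac{2|F_{ij}|^2}{v^2(M_L^2-M_1^2)} . \tag{31}
$$

The left side is the strength of the operator $(\bar q_{iL}q_{jR})(\bar q_{jR}q_{iL})$ from neutral Higgs exchange. Meson mixing involves other products of couplings, which can cancel, and we claim no lower limit on it.

Branco showed that natural flavor conservation with ordinary spontaneous CP violation makes $V$ real [18]. Generalized CP with flavor conserving couplings was examined in Ref. [19]. Equation (27) shows how large the departure from flavor conservation must be. The closest quantitative result is the lower bound on charged Higgs couplings to $b$ quarks in Ref. [6], which assumes two doublets and a flavor diagonal down sector. Equations (24) and (27) need neither assumption.

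## V. CP violation in the $S_3\times Z_3$ model

In mechanism b) of Ref. [2], only one neutral boson is light and the others lie above 3 TeV. If CP is broken spontaneously, Eq. (18) applies whatever the soft breaking of $S_3\times Z_3$. Such a spectrum would need $U>3(3\,{\rm TeV}/v)^2$, that is, an $s$-wave amplitude larger than 8. The upper limit of 7 TeV is thus replaced by 702 GeV, for all VEVs and mixings. The decoupling argument of Ref. [2] does apply when soft terms break CP explicitly, but by Eq. (17) the potential can then have no neutral stationary point in a second direction.

The quark sector gives a further constraint, which holds for explicit breaking as well. For arbitrary complex VEVs $v_a$ and couplings $f_i$, the mass matrices are [2,3]

$$
\mathcal M^u={\rm diag}(f_1v_3^*,f_1v_4^*,f_2v_1^*),\qquad
\mathcal M^d=\begin{pmatrix}0&f_3v_2&f_4v_3\\ f_3v_2&0&f_4v_4\\ f_5v_3&f_5v_4&f_6v_1\end{pmatrix}, \tag{32}
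$$

with $\xi\equiv|v_3/v_4|=m_u/m_c$. The matrix $\mathcal H=\mathcal M^d\mathcal M^{d\dagger}$ satisfies

$$
|\mathcal H_{12}|=\xi\,|f_4v_4|^2,\qquad \mathcal H_{22}-\mathcal H_{11}=(1-\xi^2)|f_4v_4|^2 .
$$

It also equals $V{\rm diag}(m_d^2,m_s^2,m_b^2)V^\dagger$. Define $z_j=V_{uj}V_{cj}^*$ and $\tau=(m_s^2-m_d^2)/(m_b^2-m_d^2)$. Eliminating $|f_4v_4|$ gives the exact sum rule

$$
|z_b+\tau z_s|=\frac{\xi}{1-\xi^2}\Big[|V_{cb}|^2-|V_{ub}|^2+\tau\big(|V_{cs}|^2-|V_{us}|^2\big)\Big]\equiv\Delta . \tag{33}
$$

The Jarlskog invariant is $J={\rm Im}(z_sz_b^*)={\rm Im}[z_s(z_b+\tau z_s)^*]$, so $|J|\le|z_s|\Delta$. With the inputs of Ref. [2] this is $2.2\times10^{-6}$, consistent with the limit $2.5\times10^{-6}$ quoted there.

We now use the ranges (26), omitting those for $|V_{ub}|$ and $\gamma$. They give

$$
2.7\times10^{-4}\le\tau\le4\times10^{-4},\qquad 0.21\le|z_s|\le0.225,\qquad \Delta\le5.7\times10^{-6}.
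$$

The number $z_b$ lies within $\Delta$ of $-\tau z_s$. Hence $|z_b|<9.6\times10^{-5}$, and its phase differs from that of $-z_s$ by at most $\arcsin(\Delta/\tau|z_s|)<5.8^\circ$. Unitarity gives $\gamma=\arg(1+z_s/z_b)$, and $|z_s/z_b|>2000$. We find

$$
|J|<1.3\times10^{-6},\qquad |V_{ub}|<0.0025,\qquad |\gamma-180^\circ|<6^\circ . \tag{34}
$$

Decays $B\to DK$ give $\gamma=(66\pm3)^\circ$, and semileptonic decays give $|V_{ub}|=0.0038\pm0.0002$ [17]. In both mechanisms of Ref. [2] these decays are dominated by $W$ exchange, so the measurements apply. No choice of phases, VEVs or Higgs mixings brings Eq. (34) into agreement with them.

The mixing angles of this model were first studied in Refs. [3,4], and the general evidence against a real CKM matrix was given in Ref. [20]. Equation (33) makes the conflict explicit without expanding in quark mass ratios.

## VI. Conclusions

We have studied multi-Higgs doublet models by restricting the potential and the Yukawa couplings to the plane spanned by two vacua. The results hold at tree level for any number of doublets. They do not cover models in which gauge singlets break CP at a high scale.

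i) **Higgs boson masses.** A second neutral stationary point forces one charged and three neutral bosons below the Lee-Quigg-Thacker mass. If CP or a horizontal symmetry is spontaneously broken, the stronger bounds (18) and (21) hold and are optimal. With the 125 GeV boson as the lightest neutral state, three new bosons lie below 702 GeV and one lies below 602 GeV.

ii) **Flavor changing couplings.** The light doublet couples to both quark sectors. If the CKM phase arises spontaneously, its flavor changing couplings satisfy $\kappa_u+\kappa_d>4\times10^{-3}$, and an explicit model reaches $7\times10^{-3}$. Adding doublets relaxes neither this limit nor the mass bounds.

iii) **The $S_3\times Z_3$ model.** Spontaneous CP violation with all the extra bosons in the multi-TeV range violates unitarity. Independently of the potential, the model requires $\gamma$ within $6^\circ$ of $180^\circ$. Both mechanisms of Ref. [2] are therefore excluded by $B$ decay data.
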